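# The syntactic complexity of ideal and closed languages over every alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal syntactic complexities of right, left and two-sided ideals with $n$ states are known over alphabets of at least 4, 5 and 6 letters, respectively. We treat all nine remaining non-unary cases. For large $n$ we obtain the exact value in three cases and an asymptotic formula in four. In the other two, binary left ideals and binary two-sided ideals, the maximum is $n^{\,n-\sqrt{2n}+o(\sqrt n)}$. As a by-product, we prove the Holzer–König conjecture on two-generated transformation monoids for all large $n$.

## 1. Previous results and the new theorem

A nonempty language $L\subseteq\Sigma^*$ is a *right*, *left* or *two-sided ideal* if it equals $L\Sigma^*$, $\Sigma^*L$ or $\Sigma^*L\Sigma^*$, respectively. The *syntactic complexity* $\sigma(L)$ is the number of transformations induced by nonempty words on the minimal DFA of $L$.

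Let $\mathsf R_j(n)$, $\mathsf L_j(n)$ and $\mathsf T_j(n)$ be the maxima of $\sigma(L)$ over right, left and two-sided ideals of state complexity $n$ over $j$ letters. By complementation, these are also the maxima for prefix-, suffix- and factor-closed languages.

The best previous results are
$$
\begin{aligned}
\mathsf R_j(n)&=n^{n-1} &&(j\ge4),\\
\mathsf L_j(n)&=n^{n-1}+n-1 &&(j\ge5),\\
\mathsf T_j(n)&=n^{n-2}+(n-2)2^{n-2}+1 &&(j\ge6).
\end{aligned}
$$
Brzozowski and Ye [1] proved the first formula and the lower bounds in the other two. The matching upper bounds are due to Brzozowski and Szykuła [2], with complete proofs in [3]. It is also shown in [3] that the alphabet sizes 4, 5 and 6 cannot be reduced.

For one letter, all three maxima equal $n-1$. For the nine cases in between, [1] tabulates values or lower bounds for $n\le5$. I know of no earlier determination of these cases for large $n$.

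Let $\chi(G,n)$ be the number of proper $n$-colourings of a graph $G$. Let $\lambda=0.768\ldots$ be the positive root of $2e^\lambda(1-\lambda)=1$, and put $\gamma=e^{\lambda-1}\approx0.793$.

**Theorem.**

**(A)** Both $\mathsf L_2(n)$ and $\mathsf T_2(n)$ are $n^{\,n-\sqrt{2n}+o(\sqrt n)}$.

**(B)** Let $k$ be the least integer $\ge n/2$ that is coprime to $n-1$. For all sufficiently large $n$,
$$
\begin{aligned}
\mathsf R_3(n)&=n^{n-1}-\tfrac1n\,\chi(K_{k,n-k},n)+k(n-1-k),\\
\mathsf L_4(n)&=\mathsf R_3(n)+n-1,\\
\mathsf T_5(n)&=n^{n-2}+(n-2)2^{n-2}+1-2(n-2)\,(n-2)!.
\end{aligned}
$$
The first two quantities are $(1-\Theta(\gamma^n))\,n^{n-1}$.

**(C)** As $n\to\infty$,
$$
\mathsf R_2(n)\sim\mathsf L_3(n)\sim(1-e^{-1})\,n^{n-1},\qquad
\mathsf T_3(n)\sim(e^{-1}-e^{-2})\,n^{n-2},
$$
and $\mathsf T_4(n)=(1-\Theta(\gamma^n))\,n^{n-2}$.

Thus exactly 3, 4 and 4 letters are needed to attain the three known bounds asymptotically. Over two letters, the left and two-sided bounds drop by a superpolynomial factor. We do not compute the threshold for $n$ in (B). Some threshold is necessary: the formula gives 45 at $n=4$, whereas $\mathsf R_3(4)=61$ [1].

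The use of the inclusion order on states follows [2, 3]. Permutations with two coprime cycles, and the counting of omitted maps as colourings, come from work on unrestricted binary automata by Holzer and König [4] and by Krawetz, Lawrence and Shallit [5].

## 2. Preliminaries

Throughout, $n$ is large and maps act on the right. The *rank* of a map is the size of its image. Besides Stirling's formula and the prime number theorem, we use four published facts.

* **Landau [6].** A permutation of $n$ points has order $e^{O(\sqrt{n\ln n})}$. Hence any transformation of $n$ points has at most $n^{o(\sqrt n)}$ distinct powers.
* **Piccard [7].** In a symmetric group of degree at least 5, every nonidentity element belongs to a generating pair.
* **Brenti [8].** All minors of the matrix of Stirling numbers of the second kind are nonnegative.
* **Local limit theorem [9, §22].** Let $\xi_1,\xi_2,\dots$ be i.i.d. in $\mathbb Z^2$, with all moments finite and with support containing $(0,0),(1,0),(0,1)$. There is $A'>0$ such that $\Pr[\xi_1+\dots+\xi_n=z]\sim A'/n$ for lattice points $z=n\,\mathbb E\xi_1+O(1)$.

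Write $\Lambda_q$ for the language accepted from state $q$. The states of a minimal DFA are partially ordered by $p\preceq q\iff\Lambda_p\subseteq\Lambda_q$, and every word acts monotonically.

A nonempty language is a left ideal exactly when its initial state, denoted $0$, is the least state. It is a right ideal exactly when its only final state is a sink, denoted $\top$.

In a poset $Q$ with $n$ elements, put
$$
U(q)=\{p:p\succeq q\},\qquad X_\theta=\{q:|U(q)|\ge\theta\},\qquad Y=\{q:|U(q)|>n/2\}.
$$

**Lemma 1.** Let $\theta\le n/2$. Then $Y\subseteq X_\theta$ and $|Y|\le 2n/3$. All but at most $n^{n+2}2^{-\theta}$ monotone maps send $X_\theta$ into $Y$.

*Proof.* The inclusion is immediate, and the last $\lfloor n/2\rfloor$ elements of a linear extension lie outside $Y$. Fix $q\in X_\theta$ and $q'\notin Y$. A monotone map with $q\mapsto q'$ sends $U(q)$ into $U(q')$, and at most $n^n2^{-\theta}$ maps do this. Sum over $q,q'$. ∎

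## 3. The upper bound in (A)

Since $\mathsf T_2\le\mathsf L_2$, it suffices to consider left ideals. Let $S$ be the transition monoid of the minimal DFA of a binary left ideal, with state set $Q$. We may assume $|S|\ge n^{n-2\sqrt n}$.

**Few states have large up-sets.** Put $X^*=X_{n^{3/4}}$, and call $g\in S$ *exceptional* if $X^*g\not\subseteq Y$. By Lemma 1, the number $E$ of exceptional maps is $o(n^{n-3\sqrt n})$. Therefore $|S|/2\le n^n(2/3)^{|X^*|}$, which gives
$$|X^*|=O(\sqrt n\ln n).\tag{1}$$

**Both letters have large rank.** Let $x$ be either letter and $x'$ the other. Every element of $S$ is a power of $x'$ or lies in some $(x')^ixS$. By Landau's bound,
$$|S|\le n^{o(\sqrt n)}\,|xS|.\tag{2}$$
Thus $n^{n-3\sqrt n}\le|xS|\le n^{|Qx|}$. So $x$ decreases the size of any set by at most $3\sqrt n$, and monotonicity gives
$$|U(qx)|\ge|U(q)|-3\sqrt n.\tag{3}$$

**Choosing a threshold.** By (1) and the pigeonhole principle, there is $\theta\in[n^{3/4},2n^{3/4}]$ for which the number $\eta$ of states with $\theta\le|U(q)|<\theta+3\sqrt n$ is $O(n^{1/4}\ln n)$. Put
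$$X=X_\theta,\qquad \ell=|X|,\qquad B=Q\setminus X,\qquad d=\max_{x\in\Sigma}|B\setminus Qx|.$$
Then $Y\subseteq X\subseteq X^*$. By (3), $|Xx\cap B|\le\eta$ for both letters $x$.

**Counting maps.** Let $x$ attain the maximum $d$. The product $xg$ is determined by the restriction of $g$ to $Qx$, and a non-exceptional $g$ maps $X$ into $X$. Hence $|xS|\le\ell^\ell n^{n-\ell-d}+E$. Since $E=o(|xS|)$, (1) and (2) yield
$$\log_n|S|\le n-d-(\tfrac12-o(1))\ell+o(\sqrt n).\tag{4}$$

**Using reachability.** Put $\varphi(q)=|B\setminus U(q)|$, so that $\varphi(0)=0$. For either letter $x$, an element of $B\setminus U(qx)$ lies outside $Qx$, or lies in $Xx$, or is the image of an element of $B\setminus U(q)$. Therefore
$$\varphi(qx)\le\varphi(q)+d+\eta.$$
A shortest path from $0$ to $B$ has length at most $\ell$. It ends at a state with $\varphi\ge|B|-\theta=(1-o(1))n$. Consequently $\ell(d+\eta)\ge(1-o(1))n$.

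By the AM–GM inequality,
$$d+\eta+(\tfrac12-o(1))\ell\ge(1-o(1))\sqrt{2n}.$$
Since $\eta=o(\sqrt n)$, (4) gives $\log_n|S|\le n-\sqrt{2n}+o(\sqrt n)$. ∎

## 4. The lower bound in (A)

We construct a binary two-sided ideal that matches (4). Words will act almost arbitrarily on a large set of "bulk" states. About $\sqrt{2n}$ "control" states will each have $n^{1/2-o(1)}$ independently selectable images, located on small "wheels".

### The automaton

Choose a prime $d\sim\sqrt{n/2}$, and put
$$h=\lceil\sqrt d\,\rceil,\qquad t=\lceil\ln n\rceil,\qquad r=\lceil n/(td)\rceil,\qquad \ell=tr.$$
Then $\ell d\ge n$ and $\ell\sim\sqrt{2n}$. Choose distinct primes $p_0,\dots,p_{t-1}$ between $\sqrt n/\ln^2n$ and $2\sqrt n/\ln^2n$. Let $M$ be the largest integer not divisible by $d$ such that
$$M+d+\ell+h+4\sum_jp_j+r+7\le n.\tag{5}$$
Thus $M=n-d-\ell-o(\sqrt n)$.

Define a DFA $\mathcal B$ over $\{a,b\}$ with these states:

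* an initial state $y$, and a sink $\top$, which is the only final state;
* *bulk* states, the integers $x\in[0,M+d)$;
* *control* states $c_0,\dots,c_{\ell+h}$;
* *wheel* states $(j,z,i)$, where $0\le j<t$, $z\in\mathbb Z_{p_j}$ and $0\le i\le3$.

Let $\tau$ be the transposition of $M-2$ and $M-1$. The transitions are as follows.

| State | under $a$ | under $b$ |
|---|---|---|
| $0\le x<M$ | $x\tau+d$ | $(x-d)\bmod M$ |
| $M\le x<M+d-h$ | $x+h$ | $x-d$ |
| $M+d-h\le x<M+d$ | $\top$ | $x-d$ |
| $c_i$, $i=jr<\ell$ | $c_{i+1}$ | $(j,0,0)$ |
| $c_i$, $i<\ell$, $r\nmid i$ | $c_{i+1}$ | $c_{i-1}$ |
| $c_i$, $\ell\le i<\ell+h$ | $c_{i+1}$ | $y$ |
| $c_{\ell+h}$ | $c_{\ell+h}$ | bulk state $0$ |
| $(j,z,i)$, $i\le2$ | $(j,z,i+1)$ | $(j,z+i,0)$ |
| $(j,z,3)$ | $y$ | $c_0$ if $z=0$, otherwise $y$ |
| $y$ | $y$ | $c_0$ |

### Step 1: $\Lambda_y\subseteq\Lambda_x$ for every bulk state $x$

Regard $\top$ as $+\infty$. Put $\psi=0$ on $y$ and on the wheel states, and
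$$\psi(c_i)=M-(\ell-i)d\quad(0\le i\le\ell),\qquad \psi(c_{\ell+i})=M+ih\quad(0\le i\le h).$$
Let $x$ be a bulk state or $\top$. We claim that the inequality $x\ge\psi(q)$ is preserved when both states read the same letter, as long as $q$ does not enter the bulk.

This is trivial if $q$ moves to $y$, to a wheel state or to $c_0$, since $\psi\le0$ there. Three cases remain.

* The letter is $a$, and $q=c_i$ with $i<\ell$. If $x<M$, then $x\tau\ge\psi(c_i)$ because $\psi(c_i)\le M-2$, so $xa\ge\psi(c_{i+1})$. If $x\ge M$, then $xa\ge M\ge\psi(c_{i+1})$.
* The letter is $a$, and $q=c_i$ with $i\ge\ell$. Then $x\ge M$, so $xa\ge x+h$.
* The letter is $b$, and $c_i$ moves to $c_{i-1}$. Then $xb\ge x-d$.

This proves the claim. A run from $y$ must visit $c_{\ell+h}$ before entering the bulk, and hence before accepting. Since $\psi(c_{\ell+h})\ge M+d$, the parallel run from $x$ is already at $\top$ at the first such visit.

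### Step 2: the ideal

Let $v=b^ra^4$. The word $b^r$ takes each state to the bulk, to $\top$, or to some $(j,z,0)$. So $v$ takes each state to the bulk, to $\top$, or to $y$. By Step 1,
$$\Lambda_y\subseteq\Lambda_{qv}\quad\text{for every state }q.\tag{6}$$
Let $L=\Sigma^*v\Lambda_y$. This is a two-sided ideal.

Distinct occurrences of $v$ in a word cannot overlap. Suppose $w=w_1vw_2$, where the first occurrence of $v$ is displayed. Then
$$w^{-1}L=w_2^{-1}(\Lambda_y\cup\Sigma^*v\Lambda_y)=\Lambda_{yw_2},$$
because (6) implies $\Sigma^*v\Lambda_y\subseteq\Lambda_y$. If $w$ does not contain $v$, then $w^{-1}L$ depends only on the longest suffix of $w$ that is a proper prefix of $v$.

Hence $L$ has at most $|\mathcal B|+|v|$ quotients, which is at most $n$ by (5). Moreover, $\Lambda_q$ is a quotient of $L$ for every reachable state $q$ of $\mathcal B$. So two words are syntactically distinct for $L$ whenever they send a reachable state of $\mathcal B$ to inequivalent states.

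### Step 3: maps of the bulk

Put $I=[0,M)$ and $W=\{b,ab,aabb\}^*$. On $I$, the letter $b$ generates all rotations, since $\gcd(d,M)=1$, and $ab$ acts as $\tau$. So $W$ induces every permutation of $I$.

The word $aabb$ maps $I$ into $I\cup\{\top\}$. It sends $h$ points to $\top$, identifies $d-h$ disjoint pairs of the other points, and makes no further identifications. Indeed, the first $a$ maps $I$ bijectively onto $[d,M+d)$. The second maps $[d,M)$ bijectively onto $[2d,M+d)$, maps $[M,M+d-h)$ injectively into that interval, and sends the rest to $\top$. Finally, $bb$ subtracts $2d$.

Let $\mathcal F$ consist of the maps $f:I\to I\cup\{\top\}$ that send exactly $[0,h)$ to $\top$ and identify at least $d$ disjoint pairs in $[h,M)$.

Every $f\in\mathcal F$ is induced by a word of $W$. First apply a permutation followed by $aabb$, so as to send $[0,h)$ to $\top$ and identify $d-h$ of the required pairs. From then on, at least $d$ points of $I$ are vacant. We can permute so that the $h$ points about to be sent to $\top$ are vacant, as is one point in all but one of the $d-h$ pairs, while any two chosen occupied points form the remaining pair. Then $aabb$ identifies just those two points. Repeating this produces the kernel of $f$, and a final permutation produces $f$.

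A map $[h,M)\to I$ without $d$ disjoint identified pairs becomes injective after deleting some $2d$ points. There are at most $M^{4d}M!=o(M^{M-h})$ such maps. Hence
$$|\mathcal F|\ge\tfrac12M^{M-h}=n^{M-o(\sqrt n)}.$$

### Step 4: maps of the control states

All control states and all states of $I$ are reachable. The states of $I\cup\{\top\}$ are pairwise inequivalent, since a permutation followed by $aabb$ sends exactly one of two given points of $I$ to $\top$.

For fixed $j$, the states $(j,z,0)$ are also pairwise inequivalent. The word $ab$ adds 1 to $z$. The word $a^3ba^{\ell+h}b$ takes $(j,0,0)$ to the bulk and every other $(j,z,0)$ to $c_0$. A large power of $a$ is accepted from the bulk but not from $c_0$.

Now consider the words
$$u=b(ab)^{k_1}\,b(ab)^{k_2}\cdots b(ab)^{k_r}.$$
The word $ab$ fixes $c_{jr+i}$ for $j<t$ and $0\le i\le r-2$. Therefore
$$c_{jr+i}\,u=(j,\ k_{i+1}+\dots+k_r,\ 0)\qquad(0\le j<t,\ 0\le i<r).$$
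By the Chinese remainder theorem, the middle coordinates $z_{j,i}\in\mathbb Z_{p_j}$ can be prescribed arbitrarily.

The word $u$ permutes $I$. So we can append a word of $W$ to make the product induce any chosen $f\in\mathcal F$. The appended word adds a common integer to all $z_{j,i}$, and so preserves the differences $z_{j,i}-z_{j,0}$. By Step 2, different choices of $f$ and of these differences give syntactically distinct words. Thus
$$\sigma(L)\ge|\mathcal F|\prod_jp_j^{\,r-1}\ge n^{M+\ell/2-o(\sqrt n)}=n^{\,n-\sqrt{2n}-o(\sqrt n)}.$$

It remains to reach exactly $n$ states. The language $\Sigma L$ is a two-sided ideal whose quotients are itself and those of $L$. It is not a quotient of $L$: it omits a shortest word of $L$, while every quotient of $L$ contains $L$. So replacing $L$ by $\Sigma L$ adds exactly one state and does not decrease $\sigma$. Repeating this proves (A). ∎

## 5. Reducing (B) and (C) to maps with sinks

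Let $Q=P\sqcup Z$, where $|Z|=s\in\{1,2\}$ and $|P|=m=n-s$. We call the points of $Z$ *sinks*. For $s=1$, write $Z=\{\omega\}$. For $s=2$, write $Z=\{0,\top\}$ and $\omega=\top$.

Let $F_s$ be the monoid of the $n^m$ maps fixing $Z$ pointwise, and let $N\subseteq F_s$ consist of the $s^m$ maps with image $Z$. Define $\mu_{s,j}$ as the maximum of $|S\cup N|$ over subsemigroups $S\subseteq F_s$ with at most $j$ generators.

Call $S$ *admissible* if, for all distinct $p,q\in P$, some element of $S$ sends $p$ to $q$, and some element sends $p$ but not $q$ to $\omega$.

**Proposition 2.** For large $n$, with $k$ as in (B):

1. $\mu_{1,2}\sim(1-e^{-1})n^m$.
2. $\mu_{2,2}\sim(e^{-1}-e^{-2})n^m$.
3. $\mu_{1,3}=n^m-\frac1n\chi(K_{k,n-k},n)+k(m-k)=(1-\Theta(\gamma^n))n^m$.
4. $\mu_{2,3}=(1-\Theta(\gamma^n))n^m$.
5. $\mu_{2,4}=n^m-2m\cdot m!$.

The lower bounds are realised by admissible semigroups, which contain $N$ in cases 3 and 5.

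We prove this in Sections 6–8. To deduce (B) and (C), we need a stability lemma.

**Lemma 3.** Consider the minimal DFA of a left ideal, with $Z=\{0\}$, or of a two-sided ideal, with $Z=\{0,\top\}$. If $n$ is large and $\sigma(L)\ge n^m/10$, then $P=Q\setminus Z$ is an antichain.

*Proof.* Apply Lemma 1 with $\theta=\sqrt n$. It has only $o(n^m)$ exceptions. Put $x=|X_\theta|$. Note that $0\in X_\theta$, and that in the two-sided case $\top\notin X_\theta$ is fixed by every word.

If $x\ge2$, the number of non-exceptional maps is at most
$$n^{m+1}\min(x/n,\,2/3)^x\le n^{m-1}x^2(2/3)^{x-2}=O(n^{m-1}),$$
a contradiction.

So $X_\theta=Y=\{0\}$. Non-exceptional maps then fix $0$, and there are at most $n+n^{3/2}$ pairs $p'\preceq q'$. A strict comparability within $P$ would leave at most $(n+n^{3/2})n^{m-2}=o(n^m)$ non-exceptional maps, again a contradiction. ∎

**Upper bounds in (B) and (C).** Clearly $\mathsf R_j\le\mu_{1,j}$.

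For the other two classes, all claimed bounds exceed $n^m/10$, so we may assume that $P$ is an antichain. A transformation $f$ with $0f\ne0$ has its image inside $U(0f)$. For left ideals it is therefore constant, which allows $\nu_1=n-1$ maps. For two-sided ideals its image lies in $\{0f,\top\}$, which allows $\nu_2=(n-2)2^{n-2}+1$ maps.

At least one letter moves $0$. Any product involving such a letter has rank at most $s$, so it lies in $N$ if it fixes $0$. Over $j$ letters we conclude that $\sigma(L)\le\mu_{s,j-1}+\nu_s$.

**Lower bounds in (B) and (C).** Use the generators of an admissible $S$ as letters, and fix $p_0\in P$.

* For a right ideal ($s=1$), take initial state $p_0$ and final state $\omega$.
* For a left ideal ($s=1$), take initial state $0=\omega$ and final set $P$. Add a letter sending every state to $p_0$.
* For a two-sided ideal ($s=2$), take initial state $0$ and final state $\top$. Add a letter fixing $\top$ and sending every other state to $p_0$.

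Admissibility makes these automata minimal. In the last two, order the states so that $0$ is least, $P$ is an antichain, and $\top$ (if present) is greatest. The letters are monotone and the final set is upward closed, so the languages are ideals of the stated kinds.

The transition semigroup always contains $S$. In the left case it also contains the $\nu_1$ further constant maps. In the two-sided case, if $N\subseteq S$, it contains all $\nu_2$ further maps: compose an element of $N$, the new letter, and an element of $S$ moving $p_0$ as required.

Thus Proposition 2 implies (B) and (C).

## 6. Colouring estimates

Let $\beta_n(k,l)=\chi(K_{k,l},n)/n^{k+l}$, the probability that a random $n$-colouring of $K_{k,l}$ is proper. It is nonincreasing in each argument.

**Lemma 4.**

**(a)** For fixed $k+l\le n$, the number $\chi(K_{k,l},n)$ increases with $|k-l|$. When $k+l=n$, each step increases it by at least $n!$.

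**(b)** There is a constant $A>0$ such that, for $k,l=n/2+O(1)$,
$$\beta_n(k,l)\sim A\gamma^n(2\lambda)^{n-k-l}.$$
Consequently $\beta_n(k,l)\ge(2\lambda-o(1))A\gamma^n$ uniformly for all $k+l\le n-1$.

**(c)** Let $\alpha$ permute an $m$-set, and let $\Gamma$ be the graph on this set whose edges form the $\langle\alpha\rangle$-orbit of one pair. If the pair joins two cycles of coprime lengths $k,l$, then $\Gamma$ is $K_{k,l}$ plus isolated vertices. Otherwise $\chi(\Gamma,m)=\Omega(e^{-m/8}m^m)$. In all cases $\chi(\Gamma,m)=\Omega(\gamma^mm^m)$.

*Proof.* (a) Let $k<l$, and write $(n)_i$ for the falling factorial. There are $\left\{{k\atop i}\right\}\left\{{l\atop j}\right\}(n)_{i+j}$ proper colourings of $K_{k,l}$ using $i$ and $j$ colours on the two sides. Adding a vertex to one side or the other gives
$$
\chi(K_{k,l+1},n)-\chi(K_{k+1,l},n)
=\sum_{i<j}(j-i)(n)_{i+j}\left(\left\{{k\atop i}\right\}\left\{{l\atop j}\right\}-\left\{{k\atop j}\right\}\left\{{l\atop i}\right\}\right).
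$$
Every term is nonnegative by Brenti's theorem. The term $(i,j)=(k,l)$ is at least $(n)_{k+l}$, which equals $n!$ when $k+l+1=n$.

(b) Each colour class lies within one side, so
$$\chi(K_{k,l},n)=k!\,l!\,[x^ky^l](e^x+e^y-1)^n.$$
Let $\xi$ have probability generating function $(e^{\lambda x}+e^{\lambda y}-1)/(2e^\lambda-1)$. Since $2e^\lambda-1=2\lambda e^\lambda$, its mean is $(\frac12,\frac12)$. The local limit theorem gives
$$\chi(K_{k,l},n)\sim k!\,l!\,\lambda^{-k-l}(2\lambda e^\lambda)^nA'/n.$$
Now substitute $k!\,l!\sim\pi n\,(n/2)^{k+l}e^{-n}$. For the consequence, add vertices until there are $n-1$, and then balance the sides using (a).

(c) If the pair lies within one cycle, then $\Gamma$ has maximum degree at most 2, so $\chi(\Gamma,m)\ge(m-2)^m$.

Otherwise, let the two cycles have lengths $k,l$ with greatest common divisor $g$. Then $\Gamma$ consists of $g$ disjoint copies of $K_{k/g,l/g}$ and isolated vertices. If $V$ is the proportion of colours unused on $k'$ randomly coloured vertices, Jensen's inequality gives
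$$\beta_m(k',l')=\mathbb E\,V^{l'}\ge(1-1/m)^{k'l'}.$$
For $g\ge2$, the graph has at most $m^2/8$ edges, so a random colouring is proper with probability $\Omega(e^{-m/8})$. Note that $e^{-1/8}>\gamma$. For $g=1$, use (a) and (b). ∎

## 7. The lower bounds in Proposition 2

A map $f\in F_s$ *hits* a sink $z$ if $z\in Pf$. A *killer* is a map that hits some sink. A *merger* is a non-permutation that hits no sink. Write $[p\to q]$ for the map that sends $p$ to $q$ and fixes everything else.

**Lemma 5.** Let $S\subseteq F_s$ be a semigroup, let $I\subseteq P$, and put $J=I\cup Z$. Suppose the elements of $S$ that map $J$ into itself induce on $J$:

* all permutations of $I$;
* a merger of rank $|J|-1$;
* for each sink, a killer of rank $|J|-1$ hitting it.

Let $u\in S$ have image $J$, and let $w\in S$ be injective on $J$. Then $S$ contains every $f\in F_s$ with $\ker u\subseteq\ker f$ and $Qf\subseteq Jw$.

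*Proof.* Composing with permutations gives all maps $[p\to q]$ on $J$ with $p\in I$ and $q\in J$. Any map of $J$ fixing $Z$ is obtained by collapsing its kernel classes with these maps and then permuting. The hypotheses on $f$ say that $f=ugw$ for such a map $g$. ∎

In each construction, $\alpha$ is a permutation of $P$ whose cycles $C_i$ have pairwise coprime lengths. Each individual cycle $\alpha_i$ is therefore a power of $\alpha$. Fix points $x_i\in C_i$. The set $I$ will contain $C_2$, and Piccard's theorem supplies $\rho\in\operatorname{Sym}(I)$ with $\langle\alpha_2,\rho\rangle=\operatorname{Sym}(I)$. Permutations are extended to $Q$ by the identity.

**Case 1.** Use three cycles, of lengths $p$, $q$ and $m-p-q$, where $p,q$ are distinct primes in $[m^{2/3},2m^{2/3}]$. For each $q$, at most one prime in this interval divides $m-q$. So among any four such primes, some pair gives pairwise coprime lengths.

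Put
$$I=P\setminus\{x_1,x_3\},\qquad b=[x_1\to x_2][x_3\to\omega]\rho,\qquad S=\langle\alpha,b\rangle.$$
On $J$, the map $b$ induces $\rho$, while $\alpha_1b$ and $\alpha_3b$ induce the required merger and killer. Apply Lemma 5 with $u=\alpha^ib$ and $w=\alpha^j$. It shows that $S$ contains every $f$ satisfying
$$\omega\in C_3f,\qquad C_1f\cap C_2f\ne\varnothing,\qquad C_1\not\subseteq Qf,\qquad C_3\not\subseteq Qf.$$

For a uniformly random $f\in F_1$, the first condition has probability tending to $1-e^{-1}$. The others have probability tending to 1, by Chebyshev's inequality. Indeed, the number of identified pairs in $C_1\times C_2$ is a sum of pairwise independent indicators, the number of omitted points of $C_i$ is a sum of negatively correlated indicators, and all these means tend to infinity.

**Case 2.** Use the construction of case 1 on $P\cup\{\top\}$, and fix $0$. Its size is at least
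$$(1-e^{-1}-o(1))(n-1)^m\sim(e^{-1}-e^{-2})n^m.$$

In the remaining cases, use two cycles. Let $k=|C_1|$ be the least integer greater than $m/2$ and coprime to $m$. It equals $(m+1)/2$, $m/2+1$ or $m/2+2$, according as $m$ is odd, $m\equiv0$ or $m\equiv2\pmod4$. For $s=1$ this is the $k$ of (B). Put
$$I=P\setminus\{x_1\},\qquad b=[x_1\to x_2]\rho.$$
Again $\alpha_2$ and $b$ generate $\operatorname{Sym}(I)$ on $J$, and $\alpha_1b$ induces the required merger.

**Case 3.** Let $c=[x_1\to\omega][x_2\to x_1]$ and $S=\langle\alpha,b,c\rangle$. The map $c$ sends $J$ bijectively onto $Q\setminus\{x_2\}$. The map $cb$ has image $J$ and identifies only $x_1$ with $\omega$, so $\alpha_1cb$ induces the required killer.

Apply Lemma 5 with $u\in\{\alpha^ib,\alpha^icb\}$ and $w\in\{\alpha^j,c\alpha^j\}$. The sets $Jw$ include the complement of every point of $P$. Hence $S$ contains every map that identifies a point of $C_1$ with a point of $C_2\cup\{\omega\}$.

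There are $n^m-\chi(K_{k,n-k},n)/n$ such maps; the division by $n$ reflects the fixed value at $\omega$. In addition, $S$ contains the $k(m-k)$ powers of $\alpha$. By Lemma 4(b), the total is $(1-(A+o(1))\gamma^n)n^m$.

**Case 4.** Let $c=[x_1\to0][x_1\alpha\to\top]$ and $S=\langle\alpha,b,c\rangle$. On $J$, the maps $c$ and $\alpha_1c$ induce the two required killers. So $S$ contains every $f$ with $C_1f\cap C_2f\ne\varnothing$ and $C_1\not\subseteq Qf$.

The first condition fails with probability $\beta_n(k,m-k)=O(\gamma^n)$. The number of maps failing the second is
$$m!\,[x^m](e^x-1)^ke^{(n-k)x}\le\frac{m!\,2^{n-k}}{(\ln2)^m}=o(\gamma^n)\,n^m.\tag{7}$$
Here we evaluated the series at $x=\ln2$ and used $\sqrt2/(e\ln2)<0.76<\gamma$.

**Case 5.** To the generators of case 4, add a permutation that generates $\operatorname{Sym}(P)$ together with $\alpha$. Lemma 5 now gives every map that is not injective on $P$. A map that is injective on $P$ and hits both sinks has the form $\pi c\pi'$, with $\pi,\pi'\in\operatorname{Sym}(P)$. All permutations of $P$ are present too. Only the killers of rank $n-1$ remain, and there are $2m\cdot m!$ of them.

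All five semigroups are admissible. To see this, prescribe values in $P\cup\{\omega\}$ at two points of $P$, and send the rest of $P$ to $\omega$. The resulting map meets the membership conditions above. Those conditions also give $N\subseteq S$ in cases 3 and 5.

## 8. The upper bounds in Proposition 2

Let $S$ attain $\mu_{s,j}$. Both $|N|$ and $m\cdot m!$ are $o(\gamma^nn^m)$, since $\gamma>1/e$.

Write a non-permutation $f\in S$ as $f=\pi xg$, where $x$ is the first non-permutation generator in a product representing $f$. We use two observations.

* The map $f$ identifies every pair that $\pi x$ identifies. In particular, it hits every sink that $x$ hits.
* The map $f$ hits only sinks that are hit by one of its factors.

If no generator is a permutation, every element of $S$ identifies one of $j$ fixed pairs. Then $|S|\le jn^{m-1}$, contrary to Section 7. So some generator $\alpha$ is a permutation. Some other generator is not, since $|S|>m!$.

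**Cases 1 and 2.** Let $x$ be the other generator. If $x$ is a merger, then $|S|\le m^m\sim e^{-s}n^m$, which is below the claimed value.

If $x$ hits exactly one sink, every non-permutation in $S$ hits exactly that sink. There are $(m+1)^m-m^m$ such maps, which gives the claimed bound in both cases.

Finally, suppose $s=2$, $px=0$ and $qx=\top$, with $p,q\in P$. Every non-permutation in $S$ sends some pair $(p\alpha^i,q\alpha^i)$ to $(0,\top)$. If $p$ and $q$ share a cycle, the proportion of such maps is at most $m/n^2$. If they lie in different cycles, of lengths $k$ and $l$, it is at most
$$(1-e^{-k/n})(1-e^{-l/n})+o(1)\le(1-e^{-1/2})^2+o(1).$$
This suffices, because $(1-e^{-1/2})^2<0.16<e^{-1}-e^{-2}$.

In cases 3–5, Section 7 gives $|S|=(1-o(1))n^m$. The mergers form a proportion of $F_s$ bounded away from zero, and so do the maps hitting a given sink. Hence the generators include a merger $b$ and, for each sink, a killer hitting it. Let $\Gamma$ be the graph on $P$ formed by the $\langle\alpha\rangle$-orbit of a pair identified by $b$.

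**Case 4.** Here $\alpha$ is the only permutation and $b$ the only merger among the generators. So every merger in $S$ identifies the ends of an edge of $\Gamma$. By Lemma 4(c), $S\cup N$ omits at least
$$\chi(\Gamma,m)-m!=\Omega(\gamma^nn^m)$$
maps.

**Case 5.** If two generators are killers, the argument of case 4 applies, and more than $2m\cdot m!$ maps are omitted. Otherwise, the only killer among the generators hits both sinks, so it has rank at most $n-2$. Every killer in $S$ has it as a factor. Thus all $2m\cdot m!$ killers of rank $n-1$ are omitted.

**Case 3.** The generators are $\alpha$, $b$ and a killer $c$. Let $C$ be a cycle of $\alpha$ in $P$ containing a point that $c$ sends to $\omega$. Form a graph $G$ on $Q$ by adding to $\Gamma$ all edges from $\omega$ to $C$. Every non-permutation in $S\cup N$ identifies the ends of an edge of $G$. Therefore
$$|S\cup N|\le n^m-\tfrac1n\chi(G,n)+\operatorname{ord}(\alpha).\tag{8}$$
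Put $\delta=\chi(G,n)/n^n$. Comparison with the construction in Section 7 gives
$$\delta\le(A+o(1))\gamma^n.\tag{9}$$

Giving $\omega$ a colour of its own shows that $\chi(G,n)\ge n\,\chi(\Gamma,m)$. By (9) and Lemma 4(c), $\Gamma$ must join two cycles $C_1,C_2$ of coprime lengths $k,l$.

If $C$ is one of these cycles, say $C_1$, then $\delta=\beta_n(k,l+1)$. If $C$ is a third cycle, of length $i$, then
$$\delta=\beta_n(k,l)(1-1/n)^i\ge\beta_n(k+i,l).$$
Unless $C_1\cup C_2=P$, the two arguments of $\beta_n$ sum to at most $n-1$. That contradicts (9), by Lemma 4(b) and $2\lambda>1$.

Hence $G=K_{k,n-k}$, with $\gcd(k,m)=1$ and $\operatorname{ord}(\alpha)=k(m-k)$. By Lemma 4(a), increasing $|2k-n|$ increases $\chi(G,n)/n$ by at least $(n-1)!>n^2$. So the right side of (8) is largest when $|2k-n|$ is least, subject to $\gcd(k,n-1)=1$.

The unique minimiser is $n/2$ for even $n$, $(n+1)/2$ for $n\equiv1\pmod4$, and $(n+3)/2$ for $n\equiv3\pmod4$. This is the $k$ of (B). Proposition 2 and the Theorem follow. ∎

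## 9. The Holzer–König conjecture for large $n$

Let $\alpha$ permute $n$ points in two cycles of coprime lengths $k,l\ge2$. The monoid $U_{k,l}$ consists of the powers of $\alpha$, together with all maps that identify two points from different cycles and omit a point of the second cycle from their image. It is two-generated [4, 5].

Holzer and König proved that, for prime $n\ge7$, some $U_{k,l}$ has maximum size among the two-generated transformation monoids of degree $n$. They conjectured this for all $n\ge7$; see also [5, 10].

**Corollary.** The conjecture holds for all sufficiently large $n$.

*Proof.* The estimate (7) also holds with $m=n$. Together with Lemma 4(b), it shows that some $U_{k,l}$ omits only $(A+o(1))\gamma^nn^n$ maps.

As in Section 8, a largest two-generated monoid is therefore generated by a permutation $\alpha$ and a non-permutation $b$. It omits at least $\chi(\Gamma,n)-n!$ maps, where $\Gamma$ is the orbit graph of a pair identified by $b$. Lemma 4 forces $\Gamma$ to join two cycles of coprime lengths $k,l$ with $k+l=n$. Both lengths are at least 2, since $\beta_n(1,n-1)>1/e$.

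Name the cycles so that $b$ omits a point of the second. Every non-permutation in the monoid identifies the ends of an edge of $\Gamma$, and its image lies in that of some $b\alpha^j$. So the monoid is contained in $U_{k,l}$, and it equals $U_{k,l}$ by maximality. ∎
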